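# The nonnegative flag Dressian, one row at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boretsky proved that the totally nonnegative tropical complete flag variety equals the totally nonnegative complete flag Dressian. We give a short proof of the full statement, with infinite coordinates allowed, using only elementary linear algebra. A realizing matrix is built row by row, and each row solves a triangular linear system. The same lemma also gives the corresponding theorems for Grassmannians and for flags of consecutive ranks.

## 1. Introduction

### The theorem

Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $\mathbb T=\mathbb R\cup\{\infty\}$. We write $Sa$ for $S\cup\{a\}$ and $Sab$ for $S\cup\{a,b\}$, where the added elements are distinct and not in $S$. We write $J-j$ for $J\setminus\{j\}$. For a matrix with $n$ columns, the *flag minor* $\Delta_I$ is the minor in the first $|I|$ rows and the columns $I$, and $\Delta_\emptyset=1$.

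Take a variable $P_I$ for each nonempty proper subset $I$ of $[n]$. The *incidence Plücker relations* are the polynomials

$$
R_{I,J}=\sum_{j\in J\setminus I}(-1)^{\#\{i\in J\,:\,i<j\}+\#\{i\in I\,:\,i>j\}}\,P_{Ij}\,P_{J-j},
$$

where $|I|=r-1$, $|J|=s+1$ and $1\le r\le s\le n-1$. They vanish on the flag minors of any matrix over a field [Ful, §9.1]. In particular, $R_{S,Sabc}$ gives the three-term identity

$$
\Delta_{Sb}\Delta_{Sac}=\Delta_{Sa}\Delta_{Sbc}+\Delta_{Sc}\Delta_{Sab}\qquad\text{if $b$ lies between $a$ and $c$.}\tag{1}
$$

Here "between" means $a<b<c$ or $c<b<a$. The identity is symmetric in $a$ and $c$.

A *tropical point* is a function $\mu$ from the nonempty proper subsets of $[n]$ to $\mathbb T$ that is finite on at least one set of each size. It represents a point in a product of tropical projective spaces. We set $\mu(\emptyset)=0$.

The value at $\mu$ of a monomial $P_{I_1}\cdots P_{I_d}$ is $\mu(I_1)+\dots+\mu(I_d)$. We call $\mu$ a *nonnegative solution* of a real polynomial if the least value of its monomials, when finite, is attained both by a monomial with positive coefficient and by one with negative coefficient.

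- The *totally nonnegative complete flag Dressian* $\mathrm{FlDr}_n^{\ge0}$ consists of the common nonnegative solutions of the $R_{I,J}$.
- The *totally nonnegative tropical complete flag variety* $\mathrm{TrFl}_n^{\ge0}$ consists of the common nonnegative solutions of all polynomials in the ideal that the $R_{I,J}$ generate.

Let $K$ be the field of fractions of the ring of finite sums $\sum a_rt^r$ with $a_r,r\in\mathbb R$. A nonzero $x\in K$ has a leading term $at^r$, the quotient of the lowest-order terms of its numerator and denominator. Put $\operatorname{val}x=r$, and declare $x>0$ if $a>0$. Put $\operatorname{val}0=\infty$ and $t^\infty=0$. Then $K$ is an ordered field. Since positive leading terms cannot cancel,

$$
\operatorname{val}(xy)=\operatorname{val}x+\operatorname{val}y,\qquad \operatorname{val}(x+y)=\min(\operatorname{val}x,\operatorname{val}y)\qquad\text{for }x,y\ge0.\tag{2}
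$$

Say that $x$ *lifts* $m\in\mathbb T$ if $x\ge0$ and $\operatorname{val}x=m$. Thus $t^m$ lifts $m$, and $0$ is the only lift of $\infty$.

We use two conditions on $\mu$, imposed wherever the values involved are defined.

> **(T)** If $b$ lies between $a$ and $c$, then
> $$\mu(Sb)+\mu(Sac)=\min\big(\mu(Sa)+\mu(Sbc),\ \mu(Sc)+\mu(Sab)\big).$$
>
> **(A)** If $J\neq\emptyset$ and $\mu(J)<\infty$, then $\mu(J-j)<\infty$ for some $j\in J$.

**Theorem 1.** *For a tropical point $\mu$, the following are equivalent.*

1. $\mu\in\mathrm{TrFl}_n^{\ge0}$.
2. $\mu\in\mathrm{FlDr}_n^{\ge0}$.
3. *$\mu$ satisfies* (T) *and* (A).
4. *There is an $(n-1)\times n$ matrix over $K$ such that $\Delta_I$ lifts $\mu(I)$ for every nonempty proper subset $I$ of $[n]$.*

*In particular, $\mathrm{TrFl}_n^{\ge0}=\mathrm{FlDr}_n^{\ge0}$.*

### Previous results

The equality $\mathrm{TrFl}_n^{\ge0}=\mathrm{FlDr}_n^{\ge0}$ is the main theorem of Boretsky [Bor]. That proof uses Rietsch's cell decomposition and the Marsh–Rietsch parametrization. It encodes each cell by a network and proves, by a long case analysis, that certain extremal path collections are unique. It then shows that the support of every point of the Dressian comes from a Bruhat interval, and inverts the parametrization of the corresponding cell.

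Joswig, Loho, Luber and Olarte [JLLO] independently treated the case in which all coordinates are finite. The Grassmannian analogue is due to Speyer and Williams [SW] and to Arkani-Hamed, Lam and Spradlin [ALS]. Building on the Grassmannian and complete flag theorems, Boretsky, Eur and Williams [BEW, Theorem A] extended the equality to consecutive ranks. They also gave a three-term criterion, which assumes that the support is a flag matroid. I know of no earlier proof of the full complete flag theorem that is independent of [Bor].

### What is new

The contribution is the proof. It rests on Lemma 2, which says that *every* nonnegative realization of the rank $k$ part of $\mu$ extends, by one row, to a realization of the rank $k+1$ part.

The argument treats all supports at once and never classifies them. It uses no cell decomposition, parametrization, Bruhat order, network or positroid theory, and it does not assume the Grassmannian case. Its only outside input is that minors satisfy the Plücker relations. As a by-product, the flag matroid hypothesis in the three-term criterion for complete flags is weakened to (A).

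Sections 2 and 3 contain the whole proof. Section 4 deduces the Grassmannian and consecutive-rank theorems. For completeness, Section 5 proves the non-tropical theorem of [Bor] by the argument of Bloch and Karp [BK], for which no novelty is claimed.

Three ideas are borrowed. The plan of prescribing some coordinates and recovering the rest from three-term relations is also that of [Bor]. When no minor vanishes, Lemma 2 is a version with valuations of Fekete's lemma on consecutive minors (see [Pin, Lemma 2.1]). The greedy bases that replace consecutive columns in general are close relatives of the terms of Postnikov's Grassmann necklace [Pos].

## 2. Adding a row

**Lemma 2.** *Let $0\le k\le n$. Let $\mu$ be a $\mathbb T$-valued function on the subsets of $[n]$ of sizes $k$ and $k+1$ that satisfies* (T) *for $|S|=k-1$ and* (A) *for $|J|=k+1$. Let $M$ be a $k\times n$ matrix over $K$, of rank $k$, such that $\Delta_B$ lifts $\mu(B)$ whenever $|B|=k$.*

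*Then one can append a row to $M$ so that $\Delta_J$ lifts $\mu(J)$ whenever $|J|=k+1$.*

**Proof.** Let $v_1,\dots,v_n\in K^k$ be the columns of $M$. Call a $k$-set $B$ a *basis* if its columns are independent. For a basis, $\Delta_B>0$ and $\mu(B)<\infty$. For any other $k$-set, $\Delta_B=0$ and $\mu(B)=\infty$.

Let $(x_1,\dots,x_n)$ be the new row. For a $(k+1)$-set $J$, expansion along this row gives

$$
\Delta_J=\sum_{j\in J}\pm\,\Delta_{J-j}\,x_j .
$$

Call $J$ *good* if $\Delta_J$ lifts $\mu(J)$. Define the *level* of $J$ to be the largest $j\in J$ such that $J-j$ is a basis, or $0$ if there is no such $j$.

A set of level $0$ is good, because $\Delta_J=0$ and, by (A), $\mu(J)=\infty$. If $J$ has level $c>0$, then $\Delta_J$ depends only on $x_1,\dots,x_c$, and the coefficient of $x_c$ is nonzero. By Cramer's rule, this level is also the largest index occurring in the linear relation among the columns of $J$, which is unique up to scale. So the sets of level $c$ are exactly the sets $Bc$ such that

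$$
B\text{ is a basis}\quad\text{and}\quad v_c\in\operatorname{span}\{v_j: j\in B,\ j<c\}.\tag{3}
$$

We choose $x_1,\dots,x_n$ in turn. Suppose that $x_1,\dots,x_{c-1}$ make all sets of level less than $c$ good. We find an $x_c$ that makes all sets of level $c$ good, whatever the later entries are.

**Choosing $x_c$.** If no set has level $c$, take $x_c=0$. Otherwise $v_c\in\operatorname{span}(v_1,\dots,v_{c-1})$. Scan the other columns in the order

$$
c-1\prec c-2\prec\dots\prec1\prec c+1\prec c+2\prec\dots\prec n,
$$

and keep each column that is not in the span of those scanned before it. Let $G$ be the set of indices kept. The kept columns to the left of $c$ span $v_1,\dots,v_{c-1}$, and hence also $v_c$. So $G$ satisfies (3), and $Gc$ has level $c$. Choose $x_c$ to solve

$$
\Delta_{Gc}=t^{\mu(Gc)} .
$$

Then $Gc$ is good.

**Every set $Bc$ of level $c$ is now good.** We use induction on the sum of the positions of the elements of $B$ in the order $\prec$. We may assume $B\ne G$.

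Pick $b\in G\setminus B$ and expand $v_b$ in the basis $B$. Let $a\in B$ be the $\prec$-last index with a nonzero coefficient. Since $v_b$ is not in the span of the columns scanned before it, $a$ exists and $b\prec a$. Put $S=B-a$. Then $Sa=B$ and $Sb$ are both bases, and we must show that $Sac$ is good.

First we check that $Sb$ satisfies (3). If $a>c$, the exchange removes no column to the left of $c$, so this is clear. If $a<c$, then $b$ and all indices in the expansion of $v_b$ are $\preceq a$, hence less than $c$. The exchange then leaves the span in (3) unchanged. Thus $Sbc$ has level $c$. Since $b\prec a$, the induction hypothesis shows that **$Sbc$ is good**.

The condition $b\prec a$ leaves three cases.

*Case $a<b<c$.* As just noted, the linear relation among the columns of $Sab$ involves only indices less than $c$. So $Sab$ has level less than $c$ and is good. By (2), the right side of (1) lifts the right side of (T). Hence $\Delta_{Sb}\Delta_{Sac}$ lifts $\mu(Sb)+\mu(Sac)$. Dividing by $\Delta_{Sb}>0$ shows that $Sac$ is good.

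*Case $c<b<a$.* The set $Sac$ has level $c<a$, so $Sc$ is not a basis. The last term of (1) is therefore $0$, and the last term of (T) is $\infty$. Again the right side of (1) lifts the right side of (T), and we divide by $\Delta_{Sb}$.

*Case $b<c<a$.* Again $Sc$ is not a basis. Now $c$ is the middle index, so (1) and (T) read

$$
0=\Delta_{Sa}\Delta_{Sbc}+\Delta_{Sb}\Delta_{Sac},\qquad
\infty=\min\big(\mu(Sa)+\mu(Sbc),\ \mu(Sb)+\mu(Sac)\big).
$$

As $Sa$ and $Sb$ are bases, the second equation gives $\mu(Sbc)=\mu(Sac)=\infty$. Since $Sbc$ is good, $\Delta_{Sbc}=0$. The first equation then gives $\Delta_{Sac}=0$, so $Sac$ is good. ∎

## 3. Proof of Theorem 1

**1 ⇒ 2.** The $R_{I,J}$ belong to the ideal they generate.

**2 ⇒ 3.** Condition (T) says that $\mu$ is a nonnegative solution of $R_{S,Sabc}$.

Condition (A) is trivial for $|J|=1$. Let $|J|\ge2$ and $\mu(J)<\infty$. Among the sets $B$ of size $|J|-1$ with $\mu(B)<\infty$, choose one with $|B\setminus J|$ minimal. Suppose there is some $b\in B\setminus J$. The monomial $P_BP_J$ of $R_{B-b,\,Jb}$ has finite value, so some other monomial of this relation does too. Hence $\mu\big((B-b)\cup\{j\}\big)<\infty$ for some $j\in J\setminus B$, which contradicts minimality. So $B\subset J$, and (A) holds.

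**3 ⇒ 4.** Start with the matrix with no rows, and apply Lemma 2 for $k=0,1,\dots,n-2$. At each step the $k\times n$ matrix has rank $k$, because $\mu$ is finite on some $k$-set. Appending a row does not change the earlier flag minors.

**4 ⇒ 1.** Write a polynomial in the ideal as $f_+-f_-$, where $f_+$ and $f_-$ have positive coefficients and no common monomial. It vanishes on flag minors, so $f_+(\Delta)=f_-(\Delta)$. Take valuations. By (2), the least value at $\mu$ of a monomial of $f_+$ equals the least value of a monomial of $f_-$. So $\mu$ is a nonnegative solution. ∎

**Remarks.**

(a) If $\mu$ is finite everywhere, the level of $J$ is $\max J$, the set $Gc$ is the interval $\{c-k,\dots,c\}$, and only the first case occurs. The construction then just prescribes the flag minors on consecutive columns.

(b) Condition (A) cannot be dropped. For $n=5$, let $\mu$ be $0$ on $\{1\}$, $\{1,2\}$, $\{3,4,5\}$ and $\{2,3,4,5\}$, and $\infty$ on all other nonempty proper subsets. Every sum appearing in (T) is $\infty$, so (T) holds. But (A) fails at $\{3,4,5\}$.

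## 4. Grassmannians and consecutive ranks

Lemma 2 also proves the Grassmannian theorem of [SW] and [ALS]. We use the standard passage from a valuated matroid to its contraction and deletion at one element; compare [BEZ, Theorem 5.1.2].

**Corollary 3.** *Let $1\le k\le n$ and $\mu:\binom{[n]}k\to\mathbb T$. Suppose that the sets on which $\mu$ is finite are the bases of a matroid, and that*

$$
\mu(Sac)+\mu(Sbd)=\min\big(\mu(Sab)+\mu(Scd),\ \mu(Sad)+\mu(Sbc)\big)\tag{4}
$$

*whenever $|S|=k-2$ and $a<b<c<d$. Then there is a $k\times n$ matrix over $K$ whose maximal minors lift $\mu$.*

**Proof.** For $k=1$, take the row $(t^{\mu(\{j\})})_j$. For $k\ge2$, use induction on $n$. If $n$ lies in no basis, realize the restriction of $\mu$ to $[n-1]$ and append a zero column.

Otherwise define $\mu'$ on subsets of $[n-1]$ by

$$
\mu'(I)=\mu(I\cup\{n\})\quad\text{for }|I|=k-1,\qquad \mu'(J)=\mu(J)\quad\text{for }|J|=k.
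$$

On $(k-1)$-sets, $\mu'$ satisfies (4), and its support is the contraction of the matroid by $n$. By induction it is lifted by the maximal minors of a $(k-1)\times(n-1)$ matrix, necessarily of rank $k-1$.

Equation (4) with $d=n$ is (T) for $\mu'$. Condition (A) holds for $\mu'$ because the independent set $\{n\}$ can be extended to a basis by elements of any given basis $J$. Append a row by Lemma 2, and then append the column $(0,\dots,0,1)^{\mathsf T}$. The maximal minors of the resulting matrix lift $\mu$. ∎

If $\mu$ takes only the values $0$ and $\infty$, substituting a small positive real number for $t$ recovers the theorem of Ardila, Rincón and Williams [ARW] that positively oriented matroids are realizable.

Now fix $1\le p\le q\le n-1$. The nonnegative flag Dressian of ranks $p,p+1,\dots,q$ is defined by those $R_{I,J}$ with $p\le r\le s\le q$. The nonnegative tropical flag variety of these ranks is defined by all real polynomial identities among flag minors of these sizes.

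**Corollary 4** ([BEW]). *These two spaces are equal.*

**Proof.** One inclusion is immediate. For the other, let $\mu$ lie in the Dressian. Its rank $p$ part satisfies the hypotheses of Corollary 3. Indeed, (4) comes from $R_{Sa,\,Sbcd}$. For $B,B'$ in the support and $b\in B\setminus B'$, the exchange axiom is trivial if $|B\setminus B'|=1$, and otherwise follows from $R_{B-b,\,B'b}$.

Realize the rank $p$ part by Corollary 3. The argument for 2 ⇒ 3 gives (T) and (A) between each two adjacent ranks, so Lemma 2 supplies rows $p+1,\dots,q$. Conclude as in 4 ⇒ 1. ∎

## 5. The non-tropical companion theorem

An invertible real $n\times n$ matrix represents the flag whose $k$-th subspace is spanned by its first $k$ rows. Lusztig's $\mathrm{Fl}_n^{\ge0}$ is the closure of the set of flags represented by *totally positive* matrices, that is, matrices with all minors positive. The following result appears in both [Bor] and [BK]. The proof is a minor variant of the one in [BK].

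**Proposition 5.** *$\mathrm{Fl}_n^{\ge0}$ is the set of flags with nonnegative Plücker coordinates.*

**Proof.** One inclusion follows by taking limits. For the other, represent the flag by an invertible matrix $M$ with all $\Delta_I\ge0$, including $I=[n]$. This can be arranged by changing the signs of rows.

For $0<u<1$, the Gaussian matrix $G_u=(u^{(i-j)^2})_{i,j}$ is totally positive. This is classical; see [BK, §2]. By the Cauchy–Binet formula, all flag minors of $N=MG_u$ are positive. Since $N\to M$ as $u\to0$, it suffices to find a totally positive representative of the flag of $N$.

Let $L=\big(\binom{i-1}{j-1}\big)_{i,j}$ and $D=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ with $\varepsilon>0$. The matrix $LD$ is invertible and lower triangular, so $LDN$ represents the same flag as $N$. For $|I|=|J|=k$, Cauchy–Binet gives

$$
\det (LDN)_{I,J}=\sum_{|H|=k}\varepsilon^{\sum_{h\in H}h}\,\det L_{I,H}\,\det N_{H,J}.
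$$

The lowest power of $\varepsilon$ comes only from $H=[k]$. Its coefficient is positive, because $\det N_{[k],J}$ is a flag minor and $\det L_{I,[k]}$ is a positive multiple of the Vandermonde product $\prod_{i<i'\text{ in }I}(i'-i)$. So $LDN$ is totally positive for small $\varepsilon$. ∎
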